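\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\V}{{\mathcal V}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\kk}{{\Bbbk}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[Quantum $\PP^2$s via Singular Points]%
{Constructing Quadratic Quantum $\PP^2$s from\\
Singular Points and Symmetric Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nafari, Vancliff and Zhang showed that, apart from certain algebras with
elliptic point scheme, every quadratic quantum $\PP^2$ arises from a regular
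graded skew Clifford algebra by twisting and at most one Ore extension. We
give a short proof. Its main step is that a quadratic quantum $\PP^2$ is an
Ore extension whenever the automorphism of its point scheme fixes a singular
point. The proof shows that a twist by one automorphism always suffices. We
also recover the defining relations in the nodal and cuspidal cases, in every
characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

A quadratic quantum $\PP^2$ is a quadratic algebra of global dimension three
that is regular in the sense of M.~Artin and W.~Schelter \cite{AS}. In
\cite{ATV1}, M.~Artin, J.~Tate and M.~Van den Bergh attached to such an
algebra its point scheme $C$, which is $\PP^2$ or a plane cubic, and an
automorphism $\sigma$ of $C$. In \cite{CV}, T.~Cassidy and M.~Vancliff
introduced graded skew Clifford algebras as a source of regular algebras. The
main theorem of M.~Nafari, M.~Vancliff and J.~Zhang in \cite{NVZ} links the
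two notions. It says that, up to a twist, a quadratic quantum $\PP^2$ is
either a regular graded skew Clifford algebra or an Ore extension of a
two-dimensional one. The possible exceptions have elliptic point scheme, and
are of type~E or in an open subset of type~A, in the terminology of \cite{AS}.

The proof in \cite{NVZ}, which is surveyed in \cite{Ve}, takes the cubics in
turn. Those with an invariant line are treated by
\cite[Theorem~8.16]{ATV2}. For each remaining singular cubic, the candidates
for $\sigma$ are parametrized, the relations are interpolated from the graph
of $\sigma$, and the algebras that are not regular are discarded. In
characteristic zero, A.~Itaba and M.~Matsuno later listed all quadratic
quantum $\PP^2$s, again type by type \cite{IM1,IM2,M}. They found one nodal
algebra that is missing from \cite{NVZ}.

In this article, we prove the theorem without parametrizing any cubic or its
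automorphisms. Differentiating a determinant shows that a singular point of
$C$ yields a relation of a special shape. If $\sigma$ fixes the point, then
that relation involves only two generators, and the algebra is an Ore
extension of the subalgebra they generate. This one argument covers the nodal
cubic, the cuspidal cubic, concurrent lines, a conic with a tangent line, the
non-reduced cubics and $\PP^2$, in all characteristics. Just two
configurations have singular points but no fixed one, and in both the special
relations display the required twist. The elliptic algebras in the theorem
are handled together by a dimension count.

The theorem of \cite{NVZ} is obtained as Theorems~\ref{main} and
\ref{elliptic}, which are proved in Sections~\ref{Sec1} and~\ref{Sec2}. They
cover all the algebras covered in \cite{NVZ}, as well as the algebra of Itaba
and Matsuno, and the twisting systems of \cite{NVZ} are replaced by single
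automorphisms. The possible exceptions remain the same. Section~\ref{Sec3} is
not needed for these theorems; it derives the supplementary results of
\cite{NVZ}, including the nodal and cuspidal normal forms.

Some ingredients have earlier sources. The calculation in Lemma~\ref{key} is
classical, and underlies Schl\"afli's method for hyperdeterminants
\cite[Chapter~14]{GKZ}. Making a normal element central by a twist goes back
to \cite[\S8]{ATV2}, and Corollary~\ref{normal} corresponds to
\cite[Corollary~1.3]{NVZ}. The two twists by a cyclic permutation are those of
\cite[Lemmas~1.5 and~4.3]{NVZ}. Lemma~\ref{sym} is an elementary substitute
for the use of \cite[Theorem~4.2 and Proposition~4.5]{CV} in \cite{NVZ}; see
\cite{HM,NV} for related results.

\section{Quantum $\PP^2$s with Singular Point Scheme}\label{Sec1}

We work over an algebraically closed field $\kk$, of any characteristic unless
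stated otherwise. Automorphisms of algebras are graded, and so are Ore
extensions $B[z;\phi,\delta]$, in which $z$ has degree one, $\phi$ is an
automorphism and $zb=\phi(b)z+\delta(b)$ for $b\in B$.

Let $A=T(V)/\langle W\rangle$ be a quadratic quantum $\PP^2$. We view the
relations $g\in W\subset V\otimes V$ as bilinear forms on $V^*$. A point $p$
of $\PP^2=\PP(V^*)$ and a vector representing it are denoted by the same
letter, and $p^\perp\subset V$ is the space of linear forms vanishing at $p$.
Write a basis of $W$ as $M\mathbf x$, where the column $\mathbf x$ is a basis
of $V$ and $M$ is a $3\times3$ matrix over $V$. The point scheme is
$C=\V(F)$, where $F$ is the commutative cubic form $\det M$.

\begin{rmk}\label{facts}
We use the following basic facts.
\begin{enumerate}
\item[(i)] $\dim V=\dim W=3$, and $A$ has Hilbert series $(1-t)^{-3}$
\cite[Theorem~1.5]{AS}.
\item[(ii)] $A$ is a domain (\cite[Theorem~8.1]{ATV1} and
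\cite[Theorem~3.9]{ATV2}). Hence no nonzero relation has the form
$u\otimes v$.
\item[(iii)] The zero scheme of $W$ in $\PP^2\times\PP^2$ is the graph of an
automorphism $\sigma$ of the scheme $C$ \cite{ATV1}. Hence, if $q=\sigma(p)$,
the maps $g\mapsto g(p,\cdot)$ and $g\mapsto g(\cdot,q)$ send $W$ onto
$q^\perp$ and $p^\perp$ respectively.
\item[(iv)] If $f$ is a tensor of rank two, then
$\kk\langle x,y\rangle/\langle f\rangle$ is regular of global dimension two,
with Hilbert series $(1-t)^{-2}$. In a suitable basis, its relation is
$yx=\lambda xy$, with $\lambda\ne0$, or $xy-yx=x^2$ \cite[Page~172]{AS}.
\end{enumerate}
\end{rmk}

\begin{defn}\cite[\S8]{ATV2}
For an automorphism $\tau$ of a graded algebra $D$, the \emph{twist} $D^\tau$
is the space $D$ with the product $a*b=a\,\tau^{\deg a}(b)$.
\end{defn}

Twisting by $\tau^{-1}$ undoes this operation, and a twist of a quadratic
quantum $\PP^2$ is again one \cite[Theorem~5.11]{Z}.

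Let $\Sigma$ be the set of points at which $F$ and its differential vanish.
We call these the \emph{singular points}; if $C=\PP^2$, then every point
counts as singular. They are the points at which the tangent space of $C$ is
two-dimensional, so $\sigma$ permutes them.

\begin{lemma}\label{key}
Let $p\in C$ and $q=\sigma(p)$. Then $p$ is singular if and only if
$p^\perp\otimes q^\perp$ contains a nonzero relation.
\end{lemma}

\begin{proof}
By Remark~\ref{facts}(iii), the matrix $M(p)$ has kernel $\kk q$. Let the row
vector $r$ span its left kernel. Up to a scalar, $f=rM\mathbf x$ is then the
only nonzero relation with $f(p,\cdot)=0$, and $\adj M(p)=c\,qr$ for some
$c\ne0$. The derivative of $F$ at $p$ in a direction $u\in V^*$ is
\[
\tr\bigl(\adj M(p)\cdot M(u)\bigr)=c\,rM(u)q=c\,f(u,q).
\]
So $p$ is singular exactly when $f(\cdot,q)=0$, that is, when
$f\in p^\perp\otimes q^\perp$.
\end{proof}

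\subsection{Case 1: $\sigma$ fixes a singular point}

\begin{prop}\label{ore}
Suppose $\sigma$ fixes a singular point $p$. Put $U=p^\perp$, and let
$f\in U\otimes U$ be the relation given by Lemma~\ref{key}. Then
$B=T(U)/\langle f\rangle$ is regular of global dimension two, and $A$ is an
Ore extension of $B$.
\end{prop}

\begin{proof}
The first claim follows from Remark~\ref{facts}(ii) and (iv). Choose $z\in V$
with $z(p)=1$. Every $g\in W$ vanishes at $(p,p)$, so
\[
g=z\otimes u-v\otimes z-h,
\]
where $u=g(p,\cdot)$ and $v=-g(\cdot,p)$ lie in $U$, and $h\in U\otimes U$.
The maps $g\mapsto u$ and $g\mapsto v$ kill $f$, and they are onto $U$ by
Remark~\ref{facts}(iii). Both therefore induce isomorphisms $W/\kk f\to U$.
Hence, in $A$,
\[
zu=\phi(u)z+\delta(u)\qquad\text{for all }u\in U,
\]
with $\phi\in GL(U)$ and $\delta(u)\in U^2$. Moving $z$ to the right by this
rule shows that the natural map $\bigoplus_{n\ge0}Bz^n\to A$ is onto. Both
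sides have Hilbert series $(1-t)^{-3}$, so it is bijective.

Thus $B\subset A$, the powers of $z$ are a basis of $A$ as a left $B$-module,
and $zB\subset Bz+B$. Writing $zb=\phi(b)z+\delta(b)$ for $b\in B$,
associativity makes $\phi$ an endomorphism and $\delta$ a $\phi$-derivation.
As $\phi(U)=U$, the map $\phi$ is an automorphism.
\end{proof}

\begin{cor}\label{normal}
If $A$ has a nonzero normal element $x$ of degree one, then some twist of $A$
by an automorphism is an Ore extension of $\kk[x,y]$.
\end{cor}

\begin{proof}
Since $A$ is a domain, $ax=x\tau(a)$ defines an automorphism $\tau$ that fixes
$x$, and $x$ is central in $A^\tau$. So the relations of $A^\tau$ are spanned
by the tensors $x\otimes v-v\otimes x$ and one further tensor $h$. Choose $p$
on the line $\V(x)$ with $h(p,p)=0$, and write $p^\perp=\kk x+\kk y$. All the
relations vanish at $(p,p)$, and $xy-yx$ lies in $p^\perp\otimes p^\perp$. By
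Lemma~\ref{key}, $p$ is a fixed singular point for $A^\tau$, so
Proposition~\ref{ore} applies.
\end{proof}

\subsection{Case 2: $\sigma$ fixes no singular point}

\begin{lemma}\label{nofix}
Suppose $\Sigma$ is nonempty and contains no fixed point of $\sigma$. Then
either $A$ has a nonzero normal element of degree one, or some twist of $A$ by
an automorphism is a skew polynomial ring.
\end{lemma}

\begin{proof}
If $F$ were zero or had a repeated factor, then $\Sigma$ would be a plane or a
line, on which every automorphism has a fixed point. So $C$ is a reduced cubic
with at least two singular points. By B\'ezout's theorem, it contains the line
through two of them, so it is a triangle or the union of a line and a smooth
conic. Hence $\Sigma$ consists of two points that $\sigma$ interchanges, or of
three noncollinear points that $\sigma$ permutes cyclically.

In the first case, take the points to be $(1,0,0)$ and $(0,1,0)$ in
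coordinates $x,y,z$. Then no relation involves $xy$ or $yx$, so the two
relations from Lemma~\ref{key} have the form
\[
a\,zx+b\,yz+c\,z^2,\qquad a'\,zy+b'\,xz+c'\,z^2.
\]
Neither one factors, so $aba'b'\ne0$. Hence $zV=Vz$, and $z$ is normal.

In the second case, let $x_1,x_2,x_3$ be dual to the points $p_1,p_2,p_3$,
where $\sigma(p_i)=p_{i+1}$ and indices are read modulo three. No relation
involves any of the monomials $x_ix_{i+1}$. The other monomials in
$p_i^\perp\otimes p_{i+1}^\perp$ are $x_{i+1}x_i$ and $x_{i+2}^2$. By
Lemma~\ref{key} and Remark~\ref{facts}(ii), the relations of $A$ are therefore
\[
x_{i+1}x_i=c_i\,x_{i+2}^2,\qquad c_i\ne0,\quad i=1,2,3.
\]
Multiplying each $x_{i+2}$ by a cube root of $c_i$ makes the three
coefficients equal, say to $c$. Now $x_i\mapsto x_{i+1}$ is an automorphism,
and the twist by it has the relations $x_{i+1}*x_{i+2}=c\,x_{i+2}*x_{i+1}$.
\end{proof}

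Proposition~\ref{ore}, Corollary~\ref{normal} and Lemma~\ref{nofix} together
prove the following theorem.

\begin{thm}\label{sing}
If $C$ is not a smooth cubic, then $A$ is
\begin{enumerate}
\item[(a)] an Ore extension of a regular algebra of global dimension two, or
\item[(b)] a skew polynomial ring twisted by an automorphism, or
\item[(c)] an Ore extension of $\kk[x,y]$ twisted by an automorphism.
\end{enumerate}
If $C$ has exactly one singular point, then {\rm (a)} holds.\qed
\end{thm}

It remains to express this in the language of \cite{CV}.

\begin{defn}\cite{CV}\label{GSCA}
Assume $\ch(\kk)\ne2$. Let $\mu_{ij}\in\kk$, for $1\le i,j\le n$, satisfy
$\mu_{ii}=1=\mu_{ij}\mu_{ji}$, and let $M_1,\dots,M_n$ be $n\times n$ matrices
with $(M_k)_{ij}=\mu_{ij}(M_k)_{ji}$. A \emph{graded skew Clifford algebra}
has generators $x_1,\dots,x_n$ of degree one and $y_1,\dots,y_n$ of degree
two, subject to
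\[
x_ix_j+\mu_{ij}x_jx_i=\sum_k(M_k)_{ij}\,y_k
\]
and to the condition that $\sum_k\kk y_k$ be spanned by a sequence of $n$
elements, each normal modulo its predecessors (a \emph{normalizing sequence}).
It is a \emph{graded Clifford algebra} if all $\mu_{ij}=1$ and all $y_k$ are
central.
\end{defn}

\begin{rmk}\label{recog}
Suppose that a quadratic algebra $D$ on $x_1,\dots,x_n$ is defined by
$\binom n2$ independent linear combinations of the expressions
$s_{ij}=x_ix_j+\mu_{ij}x_jx_i$. The $s_{ij}$ then span an $n$-dimensional
subspace $Y$ of $D_2$. Expanding them in a basis $y_1,\dots,y_n$ of $Y$ gives
equations as in Definition~\ref{GSCA}, and these equations present $D$. So $D$
is a graded skew Clifford algebra provided that $Y$ is spanned by a
normalizing sequence.
\end{rmk}

\begin{thm}\label{main}
Assume $\ch(\kk)\ne2$, and let $A$ be a quadratic quantum $\PP^2$ whose point
scheme is not an elliptic curve. Then $A$ is the twist by an automorphism of
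an Ore extension $B[z;\phi,\delta]$, where $B$ is a regular graded skew
Clifford algebra of global dimension two. If the point scheme is a nodal or
cuspidal cubic curve, then $A$ itself is such an Ore extension.
\end{thm}

\begin{proof}
A skew polynomial ring on three variables is an Ore extension of one on two.
By Theorem~\ref{sing}, it thus suffices to see that the algebras in
Remark~\ref{facts}(iv) are graded skew Clifford algebras. Their relation is
$xy+\mu yx=\epsilon x^2$, where $\epsilon=0$ or $(\mu,\epsilon)=(-1,1)$. Here
$x$ is normal, and $y$ is normal modulo $x^2$. So $x^2,y^2$ is a normalizing
sequence, and Remark~\ref{recog} applies.
\end{proof}

\section{Quantum $\PP^2$s with Elliptic Point Scheme}\label{Sec2}

In this section, $\ch(\kk)\ne2$. The algebras with elliptic point scheme are
sorted in \cite{AS} into types A, B, E and~H. The theorem of \cite{NVZ}
concerns three of these, with the following relations \cite[\S4]{NVZ}:
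\begin{align*}
\text{H:}\quad & y^2=x^2,\quad zy=-iyz,\quad yx-xy=iz^2;\\
\text{B:}\quad & xy+yx=z^2-y^2=az^2-x^2,\quad zx-xz=a(yz-zy);\\
\text{A:}\quad & axy+byx+cz^2=ayz+bzy+cx^2=azx+bxz+cy^2=0.
\end{align*}
Here $i^2=-1$ in type~H, $a\ne0,1$ in type~B, and $abc\ne0$ in type~A. One
lemma serves for all three.

\begin{lemma}\label{sym}
Let $\tau$ be a diagonalizable automorphism of a quadratic quantum
$\PP^2$~$A$. If the relations of $D=A^\tau$ are symmetric tensors, then $D$ is
a graded Clifford algebra and $A$ is a graded skew Clifford algebra.
\end{lemma}

\begin{proof}
Let $S^n\subset V^{\otimes n}$ be the space of symmetric tensors, let
$R\subset S^2$ be the space of relations of $D$, and put $Y=S^2/R\subset D_2$.
Consider the map
\[
S^3\subset V\otimes S^2\longrightarrow V\otimes Y.
\]
By symmetry, its kernel lies in $(V\otimes R)\cap(R\otimes V)$, which has
dimension $\dim D_3-27+9+9=1$. Since $\dim S^3=10$ and $\dim(V\otimes Y)=9$,
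the map is onto. A symmetric tensor is unchanged when its first factor is
moved to the end, so the commutator map $V\otimes Y\to D_3$ vanishes on the
image of $S^3$. Hence $Y$ is central, and $D$ is a graded Clifford algebra by
Remark~\ref{recog}.

Choose a basis with $\tau(x_j)=t_jx_j$, and put $\mu_{jk}=t_j/t_k$. The map
$1\otimes\tau$ carries the relations of $D$ to those of $A$, and carries
$x_j\otimes x_k+x_k\otimes x_j$ to $t_ks_{jk}$. So the relations of $A$ are
combinations of the $s_{jk}$, and each element $s=s_{jk}$ of $A$ is central in
$D$. For $v\in V$, the equation $s*v=v*s$ reads $s\,\tau^2(v)=t_jt_k\,vs$.
Thus every $s_{jk}$ is normal in $A$, and Remark~\ref{recog} applies again.
\end{proof}

\begin{rmk}\label{bp}
To decide which parameters give regular algebras, we use the criterion of
\cite{AL,LeB} that a graded Clifford algebra whose quadrics have no base point
is quadratic and regular. Together with Remark~\ref{facts}(ii), it says that
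an algebra on $x,y,z$ defined by three independent symmetric quadratic
relations is a quantum $\PP^2$ if and only if $v^2\ne0$ for every nonzero
$v=\alpha x+\beta y+\gamma z$.
\end{rmk}

\begin{thm}\label{elliptic}
The following algebras are regular graded skew Clifford algebras, and are
twists of graded Clifford algebras by automorphisms: those of type~{\rm H},
those of type~{\rm B} with $a^2-a+1\ne0$, and those of type~{\rm A} with
$a^3=b^3\ne c^3$. The other algebras of type~{\rm B} are not regular. Those of
type~{\rm A} with $b^3=c^3\ne a^3$ or $c^3=a^3\ne b^3$ are twists of regular
graded skew Clifford algebras by automorphisms.
\end{thm}

\begin{proof}
Twisting by $\tau=\diag(t_1,t_2,t_3)$ divides the coefficient of $x_jx_k$ in
each relation by $t_k$. In the table below, each defining relation of the
algebra is an eigenvector of $\tau$, so $\tau$ is an automorphism. In the last
row, we assume $a^3=b^3$ and put $\zeta=a/b$.
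\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l}
 &(t_1,t_2,t_3)&\text{relations of the twist}&\text{equations for }v^2=0\\
\hline
\text{H}&(-1,1,i)&x^2+y^2,\quad yz+zy,&\alpha^2=\beta^2,\quad\alpha\gamma=0,\\
 & &xy+yx+z^2&\alpha\beta=\gamma^2\\
\hline
\text{B}&(1,1,-1)&xy+yx+y^2+z^2,&\alpha\beta=\alpha^2+\beta^2,\\
 & &xy+yx+x^2+az^2,&\gamma^2=a\alpha^2+\beta^2,\\
 & &xz+zx+a(yz+zy)&\gamma(\beta-a\alpha)=0\\
\hline
\text{A}&(1,\zeta,\zeta^2)&b(xy+yx)+c\zeta z^2,&b\gamma^2=c\zeta\alpha\beta,\\
 & &\text{and cyclically}&\text{and cyclically}
\end{array}
\]
All the twisted relations are symmetric. By Lemma~\ref{sym} and
Remark~\ref{bp}, we need only determine when the last column has a nonzero
solution.

In type~H, it has none. In type~B, a nonzero solution may be scaled so that
$\alpha=1$. Then $\beta^2-\beta+1=0$, and either $a=\beta$ or
$a=-\beta^2=1-\beta$; in both cases, $a^2-a+1=0$. Conversely, if
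$a^2-a+1=0$, there is a solution with $(\alpha,\beta)=(1,a)$. In type~A, a
nonzero solution has $\alpha\beta\gamma\ne0$, and multiplying the three
equations gives $b^3=c^3$.

Finally, twisting an algebra of type~A by $x\mapsto y\mapsto z\mapsto x$, or
by its square, replaces $(a,b,c)$ by $(b,c,a)$ or by $(c,a,b)$. This gives the
last claim.
\end{proof}

\section{Quantum $\PP^2$s with Nodal or Cuspidal Point Scheme}\label{Sec3}

The proof of the main theorem is now complete. In \cite{NVZ}, the nodal and
cuspidal algebras are seen to be Ore extensions after their relations have
been found. Proposition~\ref{ore} lets us argue in the opposite direction. The
characteristic is again arbitrary. Define three kinds of algebra on $x,y,z$ by
\begin{align*}
N_\lambda:\quad & yx=\lambda xy,\quad \lambda zx=xz-y^2,\quad
   zy=\lambda yz+x^2;\\
N':\quad & yx=-xy,\quad zx=yz+xy,\quad zy=xz+xy;\\
K:\quad & xy-yx=x^2,\quad zx=xz+x^2+3y^2,\\
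 & zy=yz-2xz-2xy-3y^2.
\end{align*}
We require $\lambda\ne0,1$ for $N_\lambda$, $\ch(\kk)\ne2$ for $N'$, and
$\ch(\kk)\ne3$ for $K$. Up to scalars, the determinants $F$ are respectively
\[
\lambda(x^3+y^3)+(\lambda^3-1)xyz,\qquad
(x^2+y^2)z+xy(x-y),\qquad x^2z+y^3.\tag{$*$}
\]

\begin{lemma}\label{forms}
Let $A=B[z;\phi,\delta]$ be as in Proposition~\ref{ore}, and suppose that $A$
has no nonzero normal element of degree one. Then $A$ is isomorphic to some
$N_\lambda$, to $N'$ or to $K$, or else $\ch(\kk)=3$ and $F$ is a form in two
variables.
\end{lemma}

\begin{proof}
Choose generators $x,y$ of $B$ as in Remark~\ref{facts}(iv), and write
\[
\delta(x)=a_1x^2+a_2xy+a_3y^2,\qquad \delta(y)=b_1x^2+b_2xy+b_3y^2.
\]
The element $x$ is normal in $B$ but not in $A$, so $a_3\ne0$ whenever
$\phi(x)\in\kk x$. We may \emph{shift} $z$ to $z+e$, where $e=sx+ty$; this adds
$eu-\phi(u)e$ to $\delta(u)$. In each case below, we apply $\delta$ to the
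relation of $B$.

Suppose $B$ is commutative. For every basis $x,y$, we obtain
$\delta(x)(y-\phi(y))=\delta(y)(x-\phi(x))$. Take $x$ to be an eigenvector of
$\phi$. As $x$ does not divide $\delta(x)$, it divides $y-\phi(y)$, so $1$ is
an eigenvalue. Rechoosing $x$ with $\phi(x)=x$ then gives $\phi=1$. The cubic
$x\delta(y)-y\delta(x)$ is independent of the basis up to a scalar, so we may
now take $x$ to divide it. But then $a_3=0$, a contradiction.

Suppose $yx=\lambda xy$ with $\lambda\ne1$. Then either $\phi$ is diagonal, or
$\lambda=-1$ and $\phi$ interchanges $\kk x$ and $\kk y$. If
$\phi=\diag(\alpha,\beta)$, then $a_3\ne0$ and, likewise, $b_1\ne0$. The
coefficients of $x^3$ and $y^3$ in $\delta(yx-\lambda xy)=0$ give
$\alpha=\lambda^{-1}$ and $\beta=\lambda$. The other two coefficients then
give $b_2=-\lambda(\lambda+1)a_1$ and $\lambda a_2=-(\lambda+1)b_3$. A shift
adds $s(1-\alpha)$ to $a_1$ and $t(1-\beta)$ to $b_3$, so we may assume that
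$a_1=b_3=0$. Rescaling $y$ and $z$ yields $N_\lambda$.

If $\phi$ interchanges the two lines, rescale $y$ so that $\phi(x)=\alpha y$
and $\phi(y)=\alpha x$. A shift adds $s$ to $a_1$ and $-\alpha t$ to $a_3$, so
we may assume that $a_1=a_3=0$. Now $\delta(xy+yx)=0$ says that $b_1=b_3=0$,
$b_2=\alpha a_2$ and $a_2=\alpha b_2$. As $z$ is not normal, $\delta\ne0$, so
$\alpha^2=1$. Replacing $y$ by $\alpha y$ and rescaling $z$ yields $N'$.

Lastly, suppose $xy-yx=x^2$, so that $\phi(x)=\alpha x$ and
$\phi(y)=\alpha y+\gamma x$. Since $a_3\ne0$, reading $\delta(xy-yx-x^2)=0$
modulo $x$ gives $\alpha=1$, and reading it modulo $x^2$ gives $\gamma=-2$.
The equation becomes $[x,\delta(x)+\delta(y)]+[\delta(x),y]=0$, that is,
\[
a_2=-2(a_3+b_3),\qquad b_2=-2(a_1+a_2).
\]
Moreover,
\[
M=\begin{bmatrix}
-x-y&x&0\\ z-a_1x&-a_2x-a_3y&-x\\ -b_1x&z-b_2x-b_3y&2x-y
\end{bmatrix},
\]
so the only term of $F$ involving $z$ is $-3x^2z$. This settles the case
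$\ch(\kk)=3$. Otherwise, rescale $z$ so that $a_3=3$, and add a multiple of
$x$ to $y$ so that $b_3=-3$. A shift preserves $a_3$ and $b_3$, and adds $-t$
to $a_1$ and $3s$ to $b_1$. Arranging that $a_1=1$ and $b_1=0$ yields $K$.
\end{proof}

\begin{thm}\label{list}
Up to isomorphism, the quadratic quantum $\PP^2$s whose point scheme is a
nodal cubic curve are the $N_\lambda$ with $\lambda^3\ne1$, together with $N'$
if $\ch(\kk)\ne2$. A cuspidal cubic curve occurs only if $\ch(\kk)\ne3$, and
then for $K$ alone.
\end{thm}

\begin{proof}
Let $C$ be nodal or cuspidal. Then $A$ is an Ore extension by
Proposition~\ref{ore}. A nonzero normal element $x\in V$ would give two
independent relations of the form $v\otimes x-x\otimes v'$. The corresponding
rows of $M$ would be dependent along $\V(x)$, so $C$ would contain that line.
Hence Lemma~\ref{forms} applies, and its last alternative is excluded because
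$F$ is irreducible.

Conversely, the equations solved in Lemma~\ref{forms} are exactly the
conditions for $\delta$ to be a $\phi$-derivation. So $N_\lambda$, $N'$ and
$K$ are Ore extensions of regular algebras, and hence are regular
\cite[Proposition~2]{AST}. Their point schemes are read from \thetag{$*$}.
\end{proof}

The algebras $N_\lambda$ and $K$ are those of
\cite[Theorems~2.2 and~3.1]{NVZ}, and $N'$ is the algebra of type NC$_2$ in
\cite{IM1}, written in other coordinates. We finish with the two refinements
given in \cite[Theorem~1.7 and Corollary~2.3]{NVZ}.

\begin{cor}\hfill
\begin{enumerate}
\item[(i)] If $\ch(\kk)\ne3$ and $C$ is reducible or non-reduced, then $A$
satisfies {\rm (b)} or {\rm (c)} of Theorem~\ref{sing}.
\item[(ii)] If $\ch(\kk)\ne2$ and $\lambda^3=-1$, then $N_\lambda$ is a graded
skew Clifford algebra.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By Corollary~\ref{normal}, Lemmas~\ref{nofix} and~\ref{forms}, and
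\thetag{$*$}, only $N_\lambda$ with $\lambda^3=1$ needs attention. Its twist
by $\diag(1,\lambda,\lambda^2)$ has the relation $xy-yx$ and no relation
involving $z^2$. By Lemma~\ref{key} and Proposition~\ref{ore}, applied at
$(0,0,1)$, this twist is an Ore extension of $\kk[x,y]$.

(ii) The twist by $\diag(1,-\lambda,\lambda^2)$ has symmetric relations, so
Lemma~\ref{sym} applies.
\end{proof}

\begin{ques}
Is there a condition on the point scheme or the line scheme, in the spirit of
Proposition~\ref{ore}, that detects Ore extensions among quadratic regular
algebras of global dimension four?
\end{ques}

\end{document}
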